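\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\csql}{\mathrm{C}^*_{ql}}
\newcommand{\csts}{\mathrm{C}^*_s}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity from dominated convergence]{Rigidity of uniform Roe algebras follows from dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
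We give a short, self-contained proof of the theorem of Baudier, Braga, Farah, Khukhro, Vignati, and Willett that uniformly locally finite metric spaces with isomorphic uniform Roe algebras are coarsely equivalent. The proof rests on a single estimate, obtained by applying the isomorphism to a band matrix of random signs and using the dominated convergence theorem. It needs no equi-approximability lemma, no vector measures, and no paving. As applications of the method, we recover rigidity for quasi-local algebras and for Morita equivalence, as well as Vignati's theorem that an isomorphism yields a bijective coarse equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Uniform Roe algebras translate the large-scale geometry of a metric space into operator theory, and rigidity theorems say that nothing is lost in the translation. The spaces in this paper are nonempty and \emph{uniformly locally finite}: writing $B_r(x)$ for the closed $r$-ball about $x$, the number
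\[
N_X(r)\coloneqq\sup_{x\in X}|B_r(x)|
\]
is finite for every $r\geq 0$. Such spaces are countable. They include all connected graphs of bounded degree, and so all finitely generated groups.

Let us fix the terminology. We call $f\colon X\to Y$ \emph{coarse} if for each $r\geq 0$ the distances $d(f(x),f(x'))$ are bounded over all pairs with $d(x,x')\leq r$. Two maps are \emph{close} if they are at bounded distance from each other. A coarse map $f$ is a \emph{coarse equivalence} if there is a coarse map $g\colon Y\to X$ such that $g\circ f$ and $f\circ g$ are close to the identity maps.

On the operator side, let $(\delta_x)_{x\in X}$ be the usual basis of $\ell_2(X)$, and let $\chi_A$ be the projection onto $\ell_2(A)$ for $A\subseteq X$. An operator $a$ has matrix entries $a_{xx'}\coloneqq\langle a\delta_{x'},\delta_x\rangle$, and it has \emph{propagation at most $r$} if these vanish outside the band
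\[
E_r\coloneqq\{(x,x')\in X\times X\mid d(x,x')\leq r\}.
\]
The \emph{uniform Roe algebra} $\cstu(X)$ consists of the norm limits of bounded operators of finite propagation. It is a \cstar-algebra that contains all finitely supported matrices, and hence all compact operators.

The rigidity problem asks whether $\cstu(X)$ determines $X$ up to coarse equivalence. \v{S}pakula and Willett \cite{SW} showed that it does for spaces with property A, and this hypothesis was later weakened, for example in \cite{BF}. It was removed by Baudier, Braga, Farah, Khukhro, Vignati, and Willett \cite{BBFKVW}. Other proofs have since been given by Mart\'inez and Vigolo \cite{MV}, who also treat Roe algebras, and by Zhang \cite{Zhang}, who also treats nonmetrizable coarse spaces.

\subsection{Main result}

Our purpose is to give a simpler proof of the rigidity theorem.

\begin{theorem}[{\cite[Theorem 1.2]{BBFKVW}}]\label{ThmMain}
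Two uniformly locally finite metric spaces $X$ and $Y$ are coarsely equivalent whenever there is a $*$-isomorphism $\cstu(X)\to\cstu(Y)$.
\end{theorem}

The whole proof is in Sections~\ref{SecEstimate} and~\ref{SecRigidity}. It quotes no result about uniform Roe algebras.

\subsection{A shorter road to rigidity}

Like the earlier proofs, ours starts from the following classical fact, which was applied to this problem in \cite[Lemma 3.1]{SW}. We recall its proof in Section~\ref{SecRigidity}.

\begin{lemma}\label{LemSpatial}
Let $H,H'$ be nonzero Hilbert spaces, and let $A\subseteq\cB(H)$ and $A'\subseteq\cB(H')$ be \cstar-algebras containing the compact operators. Every $*$-isomorphism $\Phi\colon A\to A'$ has the form $\Phi(a)=uau^*$ for a unitary $u\colon H\to H'$.
\end{lemma}

The strategy, also due to \cite{SW}, is to send $x\in X$ to a point $y\in Y$ for which the entry $u_{yx}\coloneqq\langle u\delta_x,\delta_y\rangle$ is large. Two things must be shown:
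\begin{enumerate}[(I)]
\item\label{ItemLarge} every row and column of $u$ has a large entry;
\item\label{ItemControl} two large entries lie in nearby rows if they lie in nearby columns, and conversely.
\end{enumerate}

In \cite{BBFKVW}, both steps rely on the equi-approximability lemma of Braga and Farah \cite[Lemma 4.9]{BF}, which is proved by Baire category and diagonalization. Step \eqref{ItemLarge} also needs a convexity theorem for vector measures. Mart\'inez and Vigolo replace the vector measures by an average over random signs \cite[Lemma 3.1 and Proposition 3.2]{MV}. They still need equi-approximability for both steps, and they quote it from \cite{BV} (see \cite[Theorem 2.15]{MV}). Zhang avoids equi-approximability \cite[Sections 4--6]{Zhang}. He obtains \eqref{ItemLarge} from a fourth moment estimate for a random diagonal unitary, and \eqref{ItemControl} from a separate argument using edge colorings and a paving lemma.

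We owe the use of random signs to \cite{MV} and \cite{Zhang}, and we add two observations. First, the purpose of equi-approximability is to give a bound that holds for \emph{all} choices of signs. If one is going to average over the signs, a bound \emph{on average} is enough, and the dominated convergence theorem supplies it at once. Second, if the signs fill the whole band $E_r$, and not just the diagonal, then the same average also gives \eqref{ItemControl}. Thus \eqref{ItemLarge} and \eqref{ItemControl} become two instances of one inequality, Lemma~\ref{LemKey}.

\subsection{Further rigidity}

In Section~\ref{SecMore}, which is not needed for Theorem~\ref{ThmMain}, we apply the method to three other known results. The quasi-local algebra $\csql(X)$ is defined there.

\begin{theorem}[{\cite[Theorems 3.5 and 1.4]{BBFKVW}, \cite[Theorem A]{Vignati}}]\label{ThmMore}
The following hold for all uniformly locally finite metric spaces $X$ and $Y$.
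\begin{enumerate}[(1)]
\item\label{ItemQL} If $\csql(X)\cong\csql(Y)$, there is a coarse equivalence $X\to Y$.
\item\label{ItemMorita} If $\cstu(X)$ is Morita equivalent to $\cstu(Y)$, there is a coarse equivalence $X\to Y$.
\item\label{ItemBij} If $\cstu(X)\cong\cstu(Y)$, there is a bijective coarse equivalence $X\to Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
Dominated convergence applies to sequences, so it matters that a metric space has a cofinal sequence of scales. We do not recover Zhang's theorem for general coarse spaces, and we do not treat the Roe algebras of \cite{MV}.
\end{remark}

\section{Estimating the entries of a unitary with random signs}\label{SecEstimate}

This section proves the one estimate that we need. A point of $X$ is the first coordinate of at most $N_X(r)$ pairs in $E_r$, and the same holds for second coordinates. So the Cauchy--Schwarz inequality gives
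\begin{equation}\label{EqCS}
\sum_{(x,x')\in E_r}|\xi(x)|\,|\eta(x')|\leq N_X(r)\,\|\xi\|\,\|\eta\|\qquad(\xi,\eta\in\ell_2(X)).
\end{equation}
In particular, a matrix supported on $E_r$ with entries of modulus at most $1$ defines an element of $\cstu(X)$ of norm at most $N_X(r)$.

\begin{lemma}\label{LemKey}
Let $X$ and $Y$ be uniformly locally finite metric spaces, let $u\colon\ell_2(X)\to\ell_2(Y)$ be a unitary with $u\cstu(X)u^*\subseteq\cstu(Y)$, and put $w(x,y)\coloneqq|u_{yx}|^2$. Given $r\geq0$ and $\eps>0$, there is $s\in\N$ such that
\begin{equation}\label{EqKey}
\sum_{y'\notin B_s(y)}\ \sum_{(x,x')\in E_r}w(x,y)\,w(x',y')<\eps\qquad\text{for all }y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be the random matrix that vanishes outside $E_r$ and whose entries $a_{xx'}$, for $(x,x')\in E_r$, are independent and uniformly distributed in $\{-1,1\}$. For every choice of signs, $b\coloneqq uau^*$ lies in $\cstu(Y)$ and has norm at most $N_X(r)$. Its entries are
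\[
b_{yy'}=\sum_{(x,x')\in E_r}a_{xx'}\,u_{yx}\,\overline{u_{y'x'}},
\]
and by \eqref{EqCS} this series converges uniformly in the signs. As the signs are orthonormal random variables,
\begin{equation}\label{EqMoment}
\E|b_{yy'}|^2=\sum_{(x,x')\in E_r}w(x,y)\,w(x',y').
\end{equation}

For $s\in\N$, define
\[
\tau_s(b)\coloneqq\sup_{y\in Y}\sum_{y'\notin B_s(y)}|b_{yy'}|^2,
\]
which is a measurable function of the signs because $Y$ is countable. The $\ell_2$-norm of a row of an operator is at most the operator norm, so
\[
\tau_s(b)=\tau_s(b-c)\leq\|b-c\|^2
\]
for every $c$ of propagation at most $s$. Hence, for every choice of signs, $\tau_s(b)\leq N_X(r)^2$ and $\tau_s(b)\to0$ as $s\to\infty$. By dominated convergence, $\E\tau_s(b)<\eps$ for some $s$. By \eqref{EqMoment}, the left side of \eqref{EqKey} equals $\E\sum_{y'\notin B_s(y)}|b_{yy'}|^2$, which is at most $\E\tau_s(b)$.
\end{proof}

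\section{Rigidity of uniform Roe algebras}\label{SecRigidity}

We first recall why isomorphisms are spatial, and then prove the main theorem.

\begin{proof}[Proof of Lemma~\ref{LemSpatial}]
Let $p$ be the projection onto the span of a unit vector $\xi\in H$. Then $\Phi(p)$ is a minimal projection of $A'$. As $A'$ contains all rank one projections, $\Phi(p)$ is the projection onto the span of a unit vector $\eta\in H'$. For $a\in A$ we have
\[
\|\Phi(a)\eta\|=\|\Phi(ap)\|=\|ap\|=\|a\xi\|.
\]
Since $A\xi=H$ and $A'\eta=H'$, the formula $u(a\xi)\coloneqq\Phi(a)\eta$ defines a unitary. Finally, $ua(b\xi)=\Phi(a)\Phi(b)\eta=\Phi(a)u(b\xi)$ for all $a,b\in A$, so $ua=\Phi(a)u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Lemma~\ref{LemSpatial} gives a unitary $u$ with $u\cstu(X)u^*=\cstu(Y)$. Put $w(x,y)\coloneqq|u_{yx}|^2$. Lemma~\ref{LemKey} applies to $u^*$ as well as to $u$, with the same $w$ and the roles of $X$ and $Y$ exchanged. The rows and columns of $u$ are unit vectors, so
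\begin{equation}\label{EqStoch}
\sum_{x\in X}w(x,y)=1\quad(y\in Y),\qquad\sum_{y\in Y}w(x,y)=1\quad(x\in X).
\end{equation}
In particular, we can choose $f(x)\in Y$ maximizing $w(x,\cdot)$ and $g(y)\in X$ maximizing $w(\cdot,y)$.

\smallskip
\emph{Step \eqref{ItemLarge}.} Let $s$ be given by Lemma~\ref{LemKey} for $r=0$ and $\eps=1/2$, and let $y\in Y$. By \eqref{EqStoch} we have $\sum_{y'\in Y}\sum_{x\in X}w(x,y)w(x,y')=1$, and the terms with $y'\notin B_s(y)$ contribute less than $1/2$. Therefore
\begin{align*}
\frac12&<\sum_{y'\in B_s(y)}\sum_{x\in X}w(x,y)\,w(x,y')\\
&\leq w(g(y),y)\sum_{y'\in B_s(y)}\sum_{x\in X}w(x,y')\leq w(g(y),y)\,N_Y(s).
\end{align*}
By this and the same argument for $u^*$, there is $\delta>0$ such that $w(g(y),y)\geq\delta$ and $w(x,f(x))\geq\delta$ for all $x$ and $y$. Writing $x\sim y$ when $w(x,y)\geq\delta$, we thus have $x\sim f(x)$ and $g(y)\sim y$.

\smallskip
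\emph{Step \eqref{ItemControl}.} Given $r\geq0$, apply Lemma~\ref{LemKey} with $\eps=\delta^2$ to $u$ and to $u^*$, and let $s(r)$ be the larger of the two numbers obtained. If $x\sim y$ and $x'\sim y'$, then $w(x,y)w(x',y')\geq\delta^2$, so this product is too large to be a term of the sum in \eqref{EqKey}. Hence
\begin{align*}
d(x,x')\leq r\ &\Longrightarrow\ d(y,y')\leq s(r),\\
d(y,y')\leq r\ &\Longrightarrow\ d(x,x')\leq s(r).
\end{align*}
It follows that $f$ and $g$ are coarse. As $x\sim f(x)$ and $g(f(x))\sim f(x)$, the second implication gives $d(x,g(f(x)))\leq s(0)$. In the same way, the first gives $d(y,f(g(y)))\leq s(0)$. So $f$ is a coarse equivalence.
\end{proof}

\section{Quasi-local algebras, Morita equivalence, and bijections}\label{SecMore}

We now prove the three parts of Theorem~\ref{ThmMore}.

\subsection{Quasi-local operators}

The \cstar-algebra $\csql(X)$ consists of those $a\in\cB(\ell_2(X))$ for which $\sup\{\|\chi_Aa\chi_B\|\mid d(A,B)\geq s\}\to0$ as $s\to\infty$. It contains $\cstu(X)$.

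\begin{proof}[Proof of Theorem~\ref{ThmMore}\eqref{ItemQL}]
Sections~\ref{SecEstimate} and~\ref{SecRigidity} use only two properties of the \cstar-algebras involved: they contain the bounded operators of finite propagation, and each of their elements $b$ satisfies $\tau_s(b)\to0$. Quasi-local algebras have both, since $\tau_s(b)=\sup_y\|\chi_{\{y\}}b\chi_{Y\setminus B_s(y)}\|^2$.
\end{proof}

\subsection{Morita equivalence}

Let $\csts(X)\coloneqq\cstu(X)\otimes\cK(\ell_2(\N))$. This algebra acts on $\ell_2(X\times\N)$ and contains the compact operators. With $X_k\coloneqq X\times\{1,\dots,k\}$, the projections $\chi_{X_k}$ form an approximate unit for it. Distances, balls, and propagation for $X\times\N$ will refer to first coordinates only. We use the theorem of Brown, Green, and Rieffel \cite[Theorem 1.2]{BGR} that Morita equivalent unital \cstar-algebras become isomorphic after tensoring with $\cK(\ell_2(\N))$.

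\begin{proof}[Proof of Theorem~\ref{ThmMore}\eqref{ItemMorita}]
By that theorem and Lemma~\ref{LemSpatial}, there is a unitary $u$ with $u\csts(X)u^*=\csts(Y)$. Put $w(x,y)\coloneqq|u_{yx}|^2$ for $x\in X\times\N$ and $y\in Y\times\N$. For each fixed $k$, Lemma~\ref{LemKey} holds with $x,x'$ ranging over $X_k$ and $y,y'$ over $Y\times\N$. The proof is the same: the random matrix $a$ lies in $\csts(X)$ and has norm at most $kN_X(r)$, and every element of $\csts(Y)$ is a norm limit of operators of finite propagation.

As $u^*\chi_{Y_1}u\in\csts(X)$ and $u\chi_{X_k}u^*\in\csts(Y)$, we can choose first $k$ and then $l$ such that
\[
\|(1-\chi_{X_k})u^*\chi_{Y_1}\|\leq\tfrac12\quad\text{and}\quad\|(1-\chi_{Y_l})u\chi_{X_k}\|\leq\tfrac12.
\]
For $y\in Y_1$, these give $\sum_{x\in X_k}w(x,y)\sum_{y'\in Y_l}w(x,y')\geq(3/4)^2=9/16$. With $s$ chosen for $r=0$ and $\eps=1/16$, we obtain
\[
\frac12<\sum_{y'\in Y_l\cap B_s(y)}\ \sum_{x\in X_k}w(x,y)\,w(x,y')\leq l\,N_Y(s)\max_{x\in X_k}w(x,y).
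\]
The same reasoning applies to $u^*$.

Now for $x\in X$ and $y\in Y$, write $x\sim y$ if $w((x,i),(y,j))\geq\delta$ for some $i,j\leq m$. We have shown that, for suitable $m\in\N$ and $\delta>0$, there are maps $f\colon X\to Y$ and $g\colon Y\to X$ with $x\sim f(x)$ and $g(y)\sim y$ for all $x$ and $y$. Step \eqref{ItemControl}, using the above form of Lemma~\ref{LemKey} for $X_m$ and for $Y_m$, shows that $f$ is a coarse equivalence.
\end{proof}

\subsection{Bijective coarse equivalences}

Here we follow Vignati \cite{Vignati}, whose key idea is that an isomorphism sends flattened indicator functions close to diagonal operators. He proves this using Higson coronas, and we use dominated convergence instead. The final appeal to the following two classical facts goes back to White and Willett \cite{WW}.
\begin{itemize}
\item (Hall \cite{Hall}) If $(\alpha(x))_{x\in X}$ are finite subsets of $Y$ and $|\bigcup_{x\in A}\alpha(x)|\geq|A|$ for all finite $A\subseteq X$, there is an injection $f_1\colon X\to Y$ with $f_1(x)\in\alpha(x)$ for all $x$.
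\item (Cantor--Schr\"oder--Bernstein, in the form of \cite{Banach}) Given injections $f_1\colon X\to Y$ and $g_1\colon Y\to X$, there is a bijection $F\colon X\to Y$ such that each $x$ satisfies $F(x)=f_1(x)$ or $g_1(F(x))=x$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ThmMore}\eqref{ItemBij}]
Let $u,w,f,g,\delta$ be as in the proof of Theorem~\ref{ThmMain}. Apply Lemma~\ref{LemKey} to $u^*$ with $r=0$ and $\eps=\delta/2$. Using the resulting inequality at the point $g(y)$, and keeping only the terms $w(g(y),y)w(x',y)$, we get $s$ such that
\begin{equation}\label{EqTail}
\sum_{x'\notin B_s(g(y))}w(x',y)<\frac12\qquad\text{for all }y\in Y.
\end{equation}

For $n\geq1$ and finite nonempty $A\subseteq X$, let $h_{A,n}$ be the function $\max\{0,1-d(\cdot,A)/n\}$, viewed as a diagonal operator. Put $\sigma_n(b)\coloneqq\sup_A\|[b,h_{A,n}]\|$. If $c$ has propagation at most $r$, then $[c,h_{A,n}]$ is supported on $E_r$ and has entries of modulus at most $\|c\|r/n$. So \eqref{EqCS} gives
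\[
\sigma_n(b)\leq2\|b-c\|+N_X(r)\|c\|r/n,
\]
and therefore $\sigma_n(b)\to0$ for every $b\in\cstu(X)$. Let $v$ be the diagonal unitary on $\ell_2(Y)$ whose diagonal entries are independent uniform signs. Then $\sigma_n(u^*vu)$ is at most $2$, and it is measurable, being a supremum of continuous functions of the signs. By dominated convergence, we can fix $n$ with $\E\sigma_n(u^*vu)<1/2$.

We claim that the sets $\alpha(x)\coloneqq\{y\in Y\mid d(g(y),x)\leq n+s\}$ satisfy Hall's hypothesis. They are finite, as each fiber of $g$ has at most $1/\delta$ points by \eqref{EqStoch}. Fix a finite nonempty $A\subseteq X$, put $t\coloneqq uh_{A,n}u^*$, and let $D$ be the diagonal part of $t$. Entrywise we have $D=\E(vtv)$, so
\[
\|t-D\|\leq\E\|t-vtv\|=\E\|[u^*vu,h_{A,n}]\|<\tfrac12.
\]
Let $S\coloneqq\{y\in Y\mid t_{yy}>1/2\}$. If $|S|<|A|$, then some unit vector $\xi\in u\ell_2(A)$ vanishes on $S$. It satisfies $t\xi=\xi$ and $\|D\xi\|\leq1/2$, contradicting the last inequality. So $|S|\geq|A|$. On the other hand, $t_{yy}=\sum_xh_{A,n}(x)w(x,y)$. For $y\in S$, \eqref{EqTail} therefore shows that $h_{A,n}$ is nonzero somewhere on $B_s(g(y))$. Thus $S\subseteq\bigcup_{x\in A}\alpha(x)$, which proves the claim.

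We obtain an injection $f_1\colon X\to Y$ such that $g\circ f_1$ is close to the identity. Composing with $f$ shows that $f_1$ is close to $f$. By symmetry, there is an injection $g_1\colon Y\to X$ close to $g$. For the bijection $F$ given by the second fact above, $g\circ F$ is close to the identity. So $F$ is close to $f$, and is therefore a coarse equivalence.
\end{proof}

\end{document}
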